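\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Limits of cluster type pairs}
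\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary log canonical Calabi--Yau degenerations of cluster type pairs. Every component of the central fiber is a cyclic quotient of a log rational pair. This pair is of cluster type if the component is terminal away from a nef divisor supported on the rest of the boundary. In particular, if the anticanonical divisor is nef, then a reduced normal limit with terminal interior is itself of cluster type. This strengthens a theorem of Moraga and Z\'u\~niga. We show, by examples of the least possible dimensions, that none of nefness, normality, and terminality can be removed, even if finite quotients are allowed. As an application, we prove that in every dimension almost all weighted projective spaces have only trivial klt degenerations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

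This article concerns limits of log Calabi--Yau pairs that contain an algebraic torus. A log Calabi--Yau pair $(X,B)$ of dimension $n$ is of {\em cluster type} if the complement in $\Gm^n$ of a closed subset of codimension at least two embeds into the {\em interior} $X\setminus B$. These pairs were introduced by Enwright, Figueroa, and Moraga in~\cite{EFM24}; see~\cite{Mor26} for a survey. A cluster type pair is {\em log rational}, i.e., crepant birational to a toric pair. The converse holds for surfaces with smooth interior by Gross, Hacking, and Keel~\cite[Proposition 1.3]{GHK15}. It fails on $\pp^3$, by the work of Ducat~\cite{Duc24} and of Alves da Silva, Figueroa, and Moraga~\cite{AFM24}.

In~\cite{JM24}, Ji and Moraga proved that the cluster type condition is constructible in families of smooth Fano varieties. In~\cite[Theorem 1.2]{MZ25}, Moraga and Z\'u\~niga considered a Fano fibration $\cX\to\dd$ over a disk with a log Calabi--Yau pair $(\cX,\cB+\cX_0)$ of index one. They assumed that $(\cX,\cX_0)$ is plt, and that the pair induced on $\cX_0$ is terminal away from $\cB$. They proved that if the general fibers are of cluster type, then the central fiber is a finite quotient of a cluster type pair. In~\cite[Theorem 1.1]{MO26}, Moraga and Oda showed that the cluster type property is constant in families of pairs on terminal Fano threefolds that have constant class group and a simultaneous $\qq$-factorial dlt modification. Recently, in~\cite{MZ26}, Moraga and Z\'u\~niga characterized cluster type pairs on klt surfaces and studied limits of del Pezzo surfaces.

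It is natural to ask whether {\em every} log canonical limit of cluster type pairs is a finite quotient of a cluster type pair. We prove a general specialization theorem, and we show that the answer is negative as soon as one of its hypotheses is dropped.

\subsection{Degenerations of cluster type pairs}

A {\em Calabi--Yau degeneration} is a projective fibration $\pi\colon\cX\to\dd$ with a log canonical pair $(\cX,\cB+\cX_0)$ such that $K_\cX+\cB+\cX_0\sim_\qq0$. Here, $\cX_0$ is the support of the central fiber. A {\em component} $(S,B_S)$ is the normalization of an irreducible component of $\cX_0$, with the boundary given by adjunction. Its {\em multiplicity} is its coefficient in $\pi^*\{0\}$. We speak of a degeneration {\em of cluster type pairs} if $(\cX_t,\cB_t)$ is of cluster type for all small $t\neq0$.

Our first theorem makes no assumption on the index, on the canonical class of $\cX$, or on the number of components.

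\begin{theorem}\label{thm:main}
Let $(S,B_S)$ be a component of multiplicity $m$ of a Calabi--Yau degeneration of cluster type pairs. Let $N\geq0$ be a $\qq$-Cartier divisor on $\cX$ that is nef over $\dd$, is supported on $\cB+\cX_0$, and does not contain the image of $S$. Then, $(S,B_S)$ is the quotient of a log Calabi--Yau pair $(S',B_{S'})$ by a cyclic group of order dividing $m$, and the following statements hold:
\begin{enumerate}
\item the pair $(S',B_{S'})$ is log rational;
\item it has a crepant model of cluster type on which each exceptional divisor either is a log canonical place, or has log discrepancy one and a center that does not map into $N$; and
\item if $(S,B_S)$ is terminal away from $N$, then $(S',B_{S'})$ is of cluster type.
\end{enumerate}
\end{theorem}

Since $N=0$ is allowed, statement (1) holds for every Calabi--Yau degeneration. Taking $N=\cB$ in (3) recovers~\cite[Theorem 1.2]{MZ25}, with a bound on the group. If $\pi$ is a semistable Fano fibration, we may take $N=\cB+\epsilon(\cX_0-S)$, and so every component is of cluster type. For a reduced normal central fiber, no quotient is needed and the theorem takes the following form.

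\begin{theorem}\label{thm:normal}
Consider a Calabi--Yau degeneration of cluster type pairs whose central fiber is reduced and normal. Assume that $-K_\cX$ is $\qq$-Cartier and nef over $\dd$. Set $U_0:=\cX_0\setminus\cB_0$.
\begin{enumerate}
\item If $U_0$ is terminal, then $(\cX_0,\cB_0)$ is of cluster type.
\item If $\cX_0$ is klt, then the log pull-back of $(\cX_0,\cB_0)$ to any terminalization of $\cX_0$ is of cluster type.
\item Assume that $\cX_0$ is klt and $-K_\cX$ is ample over $\dd$. If $U_0$ is smooth in codimension two and $\qq$-factorial at its non-terminal points, then $(\cX_0,\cB_0)$ is of cluster type.
\end{enumerate}
\end{theorem}

Statement (1) gives the specialization half of~\cite[Theorem 1.1]{MO26} in all dimensions, with no condition on class groups or dlt modifications. We do not address the other half. Statement (2) covers all klt Fano limits, whatever their singularities.

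\subsection{Necessity of the hypotheses}

Our next theorem shows that nefness, normality, and terminality are each needed in Theorem~\ref{thm:normal}.(1).

\begin{theorem}\label{thm:counter}
In each of the following cases, there is a Calabi--Yau degeneration of $n$-dimensional cluster type pairs, of index one and with reduced central fiber, having a component that is not a finite quotient of a cluster type pair:
\begin{enumerate}
\item $n\geq3$ is arbitrary and $\pi$ is a smooth morphism;
\item $n=3$, the divisor $-K_\cX$ is ample over $\dd$, and the component is $\pp^3$;
\item $n\in\{2,4\}$, the divisor $-K_\cX$ is ample over $\dd$, the pair $(\cX,\cX_0)$ is plt, and $U_0$ has a single singular point, which is canonical.
\end{enumerate}
\end{theorem}

Cases (1) and (2) cannot occur for surfaces, by Theorem~\ref{thm:main}.(1) and~\cite[Proposition 1.3]{GHK15}. The two examples in (3) show that both conditions on $U_0$ in Theorem~\ref{thm:normal}.(3) are needed. The surface example follows easily from known results. The degenerations of~\cite{MZ25} are isotrivial over the punctured disk by convention. We do not assume this, but we also give isotrivial examples of all three failures.

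Without a nef divisor, log rationality is exactly what survives.

\begin{theorem}\label{thm:converse}
A log smooth log Calabi--Yau pair is a component of multiplicity one of some Calabi--Yau degeneration of cluster type pairs if and only if it is log rational.
\end{theorem}

\subsection{Degenerations of toric varieties}

The same method removes the plt hypothesis from~\cite[Theorem 1.1]{MZ25}. The result is close to the theory of stable toric varieties~\cite{Ale02}, where the torus action is part of the data.

\begin{theorem}\label{thm:toric}
A component of multiplicity $m$ of a Calabi--Yau degeneration of toric pairs is the quotient of a toric pair by a cyclic group of order dividing $m$. If $(\cX,\cX_0)$ is plt, then this toric pair can be taken to be the geometric generic fiber, regarded over $\cc$.
\end{theorem}

As a consequence, we extend~\cite[Theorem 1.3]{MZ25} from planes to all dimensions. A {\em klt degeneration} is a projective fibration with reduced central fiber for which $(\cX,\cX_0)$ is plt.

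\begin{theorem}\label{thm:wps}
Let $n\geq2$. For all well-formed $(a_0,\dots,a_n)\in\zz_{\geq1}^{n+1}$ outside a set of density zero, every klt degeneration of $\pp(a_0,\dots,a_n)$ has central fiber isomorphic to $\pp(a_0,\dots,a_n)$.
\end{theorem}

The proof in~\cite{MZ25} runs a minimal model program on the total space and uses complexity. Instead, we specialize the coordinates of the torus and apply the negativity lemma to their graph. The first step reflects the familiar fact that the skeleton of the volume form of a torus consists of monomial valuations; compare the specialization of birational types with volume forms in~\cite{CKT23}. The role of terminal and $\qq$-factorial singularities is parallel to the work of de Fernex and Hacon~\cite{dFH11}.

Section~\ref{sec:prelim} contains preliminary lemmas. In Section~\ref{sec:cluster}, we prove Theorems~\ref{thm:main},~\ref{thm:normal}, and~\ref{thm:converse}. In Section~\ref{sec:toric}, we prove Theorems~\ref{thm:toric} and~\ref{thm:wps}. In Section~\ref{sec:ex}, we construct the examples of Theorem~\ref{thm:counter} and state two questions that we leave open.

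\section{Preliminaries}\label{sec:prelim}

We work over $\cc$ and follow~\cite{KM98,Kol13}. We use inversion of adjunction~\cite[Theorem 4.9]{Kol13} freely. The disk $\dd$ is a germ, so we may regard a projective family over it as a scheme over the discrete valuation ring $\cc\{t\}$. We write $K$ for the fraction field of this ring.

\subsection{Cluster type pairs}

In this subsection, we express the cluster type condition in terms of coordinates. A pair is {\em terminal} on an open set if every exceptional divisor whose center meets that set has log discrepancy greater than one.

\begin{definition}
Let $(X,B)$ be a log Calabi--Yau pair of dimension $n$. Rational functions $x_1,\dots,x_n$ are {\em log coordinates} if they generate the function field and
\[
\Omega:=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}
\quad\text{satisfies}\quad \Div(\Omega)=-B.
\]
They define a birational map $\Gm^n\dashrightarrow X$. A prime divisor of $\Gm^n$ is {\em lost} if it is exceptional over $X$.
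\end{definition}

A pair is log rational if and only if it has log coordinates. In this case, the log discrepancy of a divisor $E$ over $X$ is $1+\ord_E\Omega$. There are finitely many lost divisors, and each has log discrepancy one.

\begin{lemma}\label{lem:lost}
A log Calabi--Yau pair is of cluster type if and only if it has log coordinates with no lost divisors.
\end{lemma}

\begin{proof}
Let $\Gm^n\dashrightarrow X\setminus B$ be an embedding in codimension one. A generator of $\oo_X(r(K_X+B))$ pulls back to $u\,\Omega^{\otimes r}$, where $u$ is a unit on $\Gm^n$, hence a monomial. If $u$ is not constant, then some toric valuation has negative log discrepancy. Thus, the coordinates of the torus are log coordinates, and none of its divisors is lost.

Conversely, if no divisor is lost, then $\Gm^n\dashrightarrow X$ is a local isomorphism at every point of codimension one. The image of such a point is not in $B$, as its log discrepancy is one.
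\end{proof}

We say that $(X,B)$ is a {\em finite quotient} of $(Y,B_Y)$ if there is a finite surjective crepant morphism $(Y,B_Y)\to(X,B)$. In our negative results, it need not be Galois. If $B$ is reduced and $B_Y\geq0$, then $B_Y$ is the reduced preimage of $B$, and the morphism is unramified in codimension one over $X\setminus B$. By purity, it is \'etale over the smooth locus of $X\setminus B$.

\subsection{Base change}

We reduce to degenerations with reduced central fiber whose generic fiber contains a split torus.

\begin{lemma}\label{lem:base}
Consider a Calabi--Yau degeneration of cluster type pairs. Let $\cX'$ be the normalization of its base change by $t\mapsto t^k$, with $k$ sufficiently divisible, and let $\cB'$ be the pull-back of $\cB$.
\begin{enumerate}
\item The pair $(\cX',\cB'+\cX'_0)$ is a Calabi--Yau degeneration with reduced central fiber.
\item Its generic fiber has log coordinates with no lost divisors. If the general fibers are toric pairs, then the generic fiber is a split toric pair.
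\item A component $(S,B_S)$ of multiplicity $m$ is the quotient of any component $(S',B_{S'})$ over it by a cyclic group of order dividing $m$. If $(S,B_S)$ is terminal on an open set, then $(S',B_{S'})$ is terminal on its preimage.
\end{enumerate}
\end{lemma}

\begin{proof}
The cyclic cover $\cX'\to\cX$ ramifies only along $\cX_0$. Hence, it is crepant, and the pair upstairs is log canonical by~\cite[Proposition 5.20]{KM98}. If $m$ divides $k$, then the ramification index along $S'$ is $k/m$. Thus, $S'$ has multiplicity one, and the stabilizer of $S'$ modulo its inertia group is cyclic of order dividing $m$. The quotient map $S'\to S$ is crepant because residues commute with pull-back. Under a finite crepant morphism, log discrepancies are multiplied by ramification indices. This proves (1) and (3).

The family is defined over a finitely generated ring $\Lambda$ of holomorphic functions on a small disk. Evaluation at $t$ is injective on $\Lambda$ for all but countably many $t$. For such $t$, the pair $(\cX_t,\cB_t)$ and the geometric generic fiber are base changes of one pair over the algebraic closure of $\operatorname{Frac}\Lambda$. Being toric or of cluster type is invariant under extension of algebraically closed fields, by spreading out and specializing. So the required coordinates exist over a finite extension of $K$. Every such extension is generated by a root of $t$, which proves (2).
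\end{proof}

\subsection{Singularities}

We recall two standard facts. For the second, compare~\cite[\S12.1]{KM92}.

\begin{lemma}\label{lem:extract}
Let $(X,B)$ be a quasi-projective log canonical pair, and let $\Gamma_1,\dots,\Gamma_r$ be exceptional divisors of log discrepancy one. There is a projective birational morphism $Y\to X$, with $Y$ normal, whose exceptional divisors are the $\Gamma_i$ and some log canonical places. It can be chosen to be an isomorphism over any given open set on which $(X,B)$ is log smooth and which misses the centers of the $\Gamma_i$.
\end{lemma}

\begin{proof}
Take a log resolution $h\colon W\to X$ that extracts the $\Gamma_i$ and is an isomorphism over the given open set. Let $\Delta$ be the strict transform of $B$ plus all the exceptional divisors $E$ other than the $\Gamma_i$. Then $K_W+\Delta=h^*(K_X+B)+\sum a_EE$, where $a_E\geq0$ is the log discrepancy. By~\cite[Theorem 3.4]{Bir12}, a $(K_W+\Delta)$-MMP over $X$ with scaling of an ample divisor terminates, and it contracts exactly the divisors $E$ with $a_E>0$.
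\end{proof}

\begin{lemma}\label{lem:qfact}
Let $A$ be the local ring of $\cX$ at a point of the central fiber. If $A/t$ is Cohen--Macaulay, regular in codimension two, and $\qq$-factorial, then $A$ is $\qq$-factorial.
\end{lemma}

\begin{proof}
Let $M$ be a reflexive $A$-module of rank one. It is free at the points of codimension at most two of $\operatorname{Spec}A/t$, since $A$ is regular there. Passing to a reflexive power, we may assume that the reflexive hull of $M/tM$ is free. We claim that $M$ is free.

Otherwise, localize at a prime that is minimal among those that contain $t$ and at which $M$ is not free. Then $\dim A/t\geq3$, and $M/tM\subset A/t$ has finite colength. Hence $H^2_{\mathfrak m}(M/tM)=0$, so $t$ acts surjectively on $H^2_{\mathfrak m}(M)$. This module has finite length because $M$ is $S_2$ and $\dim A\geq3$. By Nakayama's lemma, it vanishes. Thus, $M/tM$ has depth at least two, so it equals $A/t$ and $M$ is free. This is a contradiction.
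\end{proof}

\section{Degenerations of cluster type pairs}\label{sec:cluster}

In this section, we show that log coordinates specialize, and we locate the divisors that are lost in the limit. We set $\cT:=\Gm^n\times\dd$ and write $\cT_0$ for its central fiber.

\begin{lemma}\label{lem:key}
Consider a Calabi--Yau degeneration with reduced central fiber, and a component $(S,B_S)$. Let $x_1,\dots,x_n$ be log coordinates on the generic fiber, multiplied by powers of $t$ so that $\ord_Sx_i=0$. Then, the induced map $\cT\dashrightarrow\cX$ sends $\cT_0$ birationally onto $S$, and the restrictions $\bar x_i$ are log coordinates on $(S,B_S)$.
\end{lemma}

\begin{proof}
Take $K_\cX=\Div(\Omega\wedge dt)$. The divisor $K_\cX+\cB$ is vertical and $\qq$-linearly trivial. A rational function with vertical divisor lies in $K$, so
\[
K_\cX+\cB=c\,\cX_0=c\,\Div(t)\qquad\text{for some }c\in\qq.
\]
At the generic point of $S$, the morphism $\pi$ is smooth and the $x_i$ are units. So $\Omega$ is regular there, and $c\geq0$. On the other hand, the log discrepancy of $\cT_0$ with respect to $(\cX,\cB+\cX_0)$ is
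\[
1+\ord_{\cT_0}(\Omega\wedge dt)-(c+1)=-c.
\]
As the pair is log canonical, we get $c=0$.

Therefore, the form $\bar\Omega=\bigwedge d\bar x_i/\bar x_i$ on $S$ is non-zero, and the $\bar x_i$ are algebraically independent. It follows that $\ord_S(\sum a_ex^e)=\min_e\ord_t(a_e)$ for every Laurent polynomial over $K$. In other words, $\ord_S=\ord_{\cT_0}$, and the $\bar x_i$ generate $\cc(S)$. Finally, $\bar\Omega$ is, up to sign, the residue of $\Omega\wedge dt/t$, whose divisor is $-\cB-\cX_0$. So $\Div(\bar\Omega)=-B_S$ by the definition of adjunction.
\end{proof}

\begin{proposition}\label{prop:centers}
In the setting of Lemma~\ref{lem:key}, assume that no divisor is lost on the generic fiber. Let $N$ be as in Theorem~\ref{thm:main}. Let $\Gamma\subset\cT_0$ be a divisor that is lost on $S$, and let $\xi\in\cX$ be the image of the generic point of its center. Then $\xi\notin\operatorname{Supp}N$. If $N$ is ample over $\dd$, then $\oo_{\cX,\xi}$ is not $\qq$-factorial.
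\end{proposition}

\begin{proof}
Let $\mathcal W$ be the normalized graph of $\cT\dashrightarrow\cX$, with projections $p\colon\mathcal W\to\cT$ and $q\colon\mathcal W\to\cX$. The morphism $p$ is projective and birational. By assumption, every horizontal prime divisor of $\cT$ is a divisor on $\cX$ that is not in $\cB$. The only vertical one is $\cT_0$, which corresponds to $S$ by Lemma~\ref{lem:key}. Hence $p_*q^*N=0$. The divisor $q^*N$ is effective and $p$-nef, so the negativity lemma~\cite[Lemma 3.39]{KM98} gives $q^*N=0$. Thus, $q(\mathcal W)$ is disjoint from $N$. The strict transform of $\cT_0$ in $\mathcal W$ is proper over $\cT_0$, so $\Gamma$ has a center on it. The image of this center under $q$ is $\xi$. This proves the first claim.

If $N$ is ample, then $q^*N=0$ is $p$-ample. So $p$ is an isomorphism, and $q\colon\cT\to\cX$ is a morphism that contracts no divisor. Assume that $\oo_{\cX,\xi}$ is $\qq$-factorial. The preimage of a prime divisor $E$ through $\xi$ then contains a divisor of $\cT$, which must be the birational transform of $E$. Hence $\ord_Ex_i=0$ for all such $E$, and the $x_i$ are units at $\xi$. So $q^{-1}$ is regular at $\xi$, and $q$ is a local isomorphism at the generic point of $\Gamma$. This contradicts the assumption that $\Gamma$ is lost.
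\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cX'$ and $(S',B_{S'})$ be as in Lemma~\ref{lem:base}. The pull-back of $N$ satisfies the same hypotheses with respect to $S'$. Lemma~\ref{lem:key} gives log coordinates on $(S',B_{S'})$, which proves (1). By Proposition~\ref{prop:centers}, no lost divisor has a center that maps into $N$. Extracting the lost divisors with Lemma~\ref{lem:extract} and applying Lemma~\ref{lem:lost}, we obtain (2).

In the setting of (3), the pair $(S',B_{S'})$ is terminal away from $N$ by Lemma~\ref{lem:base}.(3). Lost divisors are exceptional and have log discrepancy one, so there are none. We conclude by Lemma~\ref{lem:lost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
The base change of Lemma~\ref{lem:base} does not alter the central fiber, so we may assume that it has been performed. We take $N=\cB\sim_\qq-K_\cX$. Since $\cX_0$ is a normal Cartier divisor, we have $\cB_0=\cB|_{\cX_0}$. Thus, (1) follows from Theorem~\ref{thm:main}.(3).

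By Proposition~\ref{prop:centers}, the center of each lost divisor meets $U_0$. So it has log discrepancy one with respect to $(\cX_0,0)$. A terminalization of a klt variety extracts precisely the exceptional divisors of log discrepancy at most one. Hence, the log pull-back of $\cB_0$ is effective and no divisor is lost on the terminalization. This proves (2).

In the setting of (3), the generic point $\xi$ of the center of a lost divisor would be a non-terminal point of $U_0$. Since klt singularities are Cohen--Macaulay, Lemma~\ref{lem:qfact} shows that $\oo_{\cX,\xi}$ is $\qq$-factorial. This contradicts Proposition~\ref{prop:centers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
One implication is Theorem~\ref{thm:main}.(1). Let $(S,B)$ be log smooth with log coordinates, and let $\Gamma_1,\dots,\Gamma_r$ be the lost divisors. Their centers lie in $B$ because $S$ is smooth. Let $\mathcal P$ be the blow-up of $S\times\mathbb A^1$ along $B\times\{0\}$. It is normal, and it extracts only log canonical places of $(S\times\mathbb A^1,B\times\mathbb A^1+S\times\{0\})$.

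Let $\cB_{\mathcal P}$ be the strict transform of $B\times\mathbb A^1$. Its complement is a line bundle over $S$. There, the central fiber is the zero section plus the preimage of $B$, so the pair is log smooth. The divisors $\Gamma_i\times\mathbb A^1$ have centers in $\cB_{\mathcal P}$. By Lemma~\ref{lem:extract}, we can extract them without changing $\mathcal P\setminus\cB_{\mathcal P}$. The result is a Calabi--Yau degeneration in which the zero section is the component $(S,B)$. Its general fibers are of cluster type by Lemma~\ref{lem:lost}.
\end{proof}

\section{Degenerations of toric varieties}\label{sec:toric}

In this section, we treat toric pairs and weighted projective spaces.

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
By Lemma~\ref{lem:base}, we may assume that the central fiber is reduced and that the generic fiber is a split toric pair with torus $T_K$. Choose an ample Cartier divisor $A$ on $\cX$ whose support is disjoint from $T_K$. Then, $H^0(\cX,jA)$ is the set of Laurent polynomials $h$ over $K$ with $\ord_Eh\geq-j\operatorname{coeff}_EA$ for all components $E$ of $\cB+\cX_0$. For each such $E$, the order of $h$ is the least order of its terms. This is clear if $E$ is horizontal, and it follows from Lemma~\ref{lem:key} if $E$ is vertical.

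Thus, the section ring of $A$ is graded by the character lattice, and the torus action extends to $\cX$. On a component $S$, the torus acts by scaling the log coordinates $\bar x_i$. So $S$ is toric and $B_S=-\Div(\bar\Omega)$ is its toric boundary.

The plt condition is preserved by the base change, and it forces the central fiber to be irreducible. In this case, we rescale the $x_i$ as in Lemma~\ref{lem:key}, and we subtract a multiple of $\Div(t)$ to make $A$ horizontal. Then, $H^0(\cX,jA)$ is the free $\cc\{t\}$-module on the lattice points of the polytope of $jA$. Hence, the family is a product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wps}]
By Birkar's theorem~\cite[Theorem 1.1]{Bir19}, there is a positive integer $r=r(n)$ such that every klt Fano variety $X$ of dimension $n$ has a log canonical boundary in $\frac1r|-rK_X|$. Set $\pp:=\pp(a_0,\dots,a_n)$ and assume that $h^0(\pp,-rK_\pp)=1$.

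Let $\cX\to\dd$ be a klt degeneration of $\pp$. The central fiber is prime and principal, so the class group of $\cX$ has rank one. Hence, $-K_\cX$ is ample and $\cX_0$ is a klt Fano variety. Choose a log canonical boundary $\cB_0\in\frac1r|-rK_{\cX_0}|$. The sheaf $\oo_\cX(-rK_\cX)$ is Cohen--Macaulay by~\cite[Corollary 5.25]{KM98}, so it restricts to $\oo_{\cX_0}(-rK_{\cX_0})$. By Kawamata--Viehweg vanishing, $\cB_0$ lifts to some $\cB\in\frac1r|-rK_\cX|$. By inversion of adjunction, we obtain a Calabi--Yau degeneration. Our assumption forces $\cB_t$ to be the toric boundary for $t\neq0$. So $\cX_0\simeq\pp$ by Theorem~\ref{thm:toric}.

If $h^0(\pp,-rK_\pp)>1$, then there is a non-zero $e\in\zz^{n+1}$ with $e_i\geq-r$ and $\sum e_ia_i=0$. Fix $0<\epsilon<1$. If $\epsilon M\leq a_i\leq M$ for all $i$, then $|e_i|\leq nr/\epsilon$. So the weights lie on one of finitely many hyperplanes that do not depend on $M$. Thus, the excluded weights have upper density at most $(n+1)\epsilon$ for every $\epsilon$.
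\end{proof}

\section{Examples and Questions}\label{sec:ex}

In this section, we prove Theorem~\ref{thm:counter}. We will use that the complement of a hypersurface in $\pp^n$ with normal crossings in codimension one has abelian fundamental group. This follows from the Lefschetz theorem and~\cite{Del81}.

\subsection{A cubic surface and a plane}

Our first examples start from the union of a smooth cubic surface and a tangent plane. It is known that such a pair is not of cluster type (see~\cite{AFM24} and~\cite[Theorem 1.3]{MO26}). We need a stronger obstruction, so we choose the pair with some care.

The Cayley cubic $F_0=x_0x_1(x_2+x_3)+x_2x_3(x_0+x_1)$ has four nodes. It contains the line $L=\{x_0+x_1=x_2+x_3=0\}$, which misses them. Let $w$ be a general linear form vanishing on $L$, and set
\[
F:=F_0+w^3,\qquad D:=\{F=0\},\qquad H:=\{w=0\}.
\]
Then $D$ is smooth, and $C:=D\cap H$ is the union of $L$ and a smooth conic $Q$ transverse to $L$.

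Let $\sigma$ be the monodromy of the pencil $\{F=\lambda w^3\}$ along a small circle around $\lambda=1$. It acts on the Picard lattice as the product of the reflections in the four orthogonal roots $r_1,\dots,r_4$ given by the nodes. The minimal resolution of the Cayley cubic is the blow-up of the six vertices of a complete quadrilateral, and the $r_i$ are the classes of the four sides. So $\rho:=\frac12\sum r_i$ is an integral class. We have $\sigma\rho=-\rho$, while the image of $1-\sigma$ lies in $\bigoplus\zz r_i$. Therefore,
\begin{equation}\label{eq:h1}
H^1(\langle\sigma\rangle,\Pic)\neq0.
\end{equation}

Fix a line $\ell\subset D$ skew to $L$. Keeping $F$ fixed, we perturb $w$ slightly among the forms vanishing on $L$. This preserves the shape of $C$ and the monodromy along the circle. So we may assume that the point $p:=\ell\cap H\in Q\setminus L$ lies on no other line of $D$. The pair $(\pp^3,D+H)$ is log Calabi--Yau by inversion of adjunction. We write $h$ for the hyperplane class, and we set
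\[
U:=\pp^3\setminus(D\cup H),\qquad f:=F/w^3\in\oo(U)^*.
\]

\begin{lemma}\label{lem:obstruction}
Let $(Y,B_Y)$ be a log Calabi--Yau pair with a crepant birational morphism to $(\pp^3,D+H)\times(\pp^1,\{0\}+\{\infty\})^r$ that is an isomorphism over $U\times\Gm^r$. If $f$ is a unit on $Y\setminus B_Y$, then $(Y,B_Y)$ is not a finite quotient of a cluster type pair.
\end{lemma}

\begin{proof}
Let $(Y',B')\to(Y,B_Y)$ be a finite crepant cover. The group $\pi_1(U)$ is abelian, so $f$ induces an isomorphism $\pi_1(U)\simeq\zz$. Hence, over $U\times\Gm^r$, the cover is the pull-back of an isogeny onto $\Gm^{1+r}$. In a suitable basis of characters, it is $\{f=s^k\}\times\Gm^r$ for some $k\geq1$. Thus, $Y'$ is birational over $\cc(s)$ to $V\times\pp^r$, where $V$ is the smooth cubic surface $\{F=s^kw^3\}$ over $\cc(s)$.

Assume that $(Y',B')$ is of cluster type. The function $s$ is a unit on $Y'\setminus B'$, so it is a monomial on the torus. This monomial is primitive because $\cc(s)$ is algebraically closed in $\cc(Y')$. So $\cc(Y')$ is purely transcendental over $\cc(s)$, and $V$ is stably rational. This implies that $H^1(G,\Pic\overline V)=0$ for every subgroup $G$ of the image of the Galois group in $\operatorname{Aut}(\Pic\overline V)$; see~\cite{Man86}. However, our circle does not enclose $0$, so it lifts to a loop in the $s$-line. Hence, this image contains $\sigma$, contradicting~\eqref{eq:h1}.
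\end{proof}

\begin{lemma}\label{lem:twisted}
Let $k\supset\cc$ be a field and $R\subset D_k$ a smooth twisted cubic. Then, the complement of the strict transforms of $D$ and $H$ in ${\rm Bl}_R\pp^3_k$ contains $\mathbb G_{m,k}^3$ as an open subset.
\end{lemma}

\begin{proof}
The quadrics through $R$ make the blow-up a $\pp^1$-bundle over $\pp^2_k$, whose fibers are the secant lines of $R$. Both strict transforms have degree one on the fibers. The strict transform of $D$ is isomorphic to $D$, and it meets that of $H$ along $C$. It maps birationally to $\pp^2_k$ by the complete system $|2h-R|$. In suitable coordinates, this morphism is defined over $\cc$.

The image $\Delta$ of $C$ is a plane cubic, and $(D,C)\to(\pp^2,\Delta)$ is crepant. So $\Delta$ has a node, and we may write its equation as $\delta=xyz+c(x,y)$. The functions $x/y$ and $\delta/y^3$ identify $\{xy\delta\neq0\}$ with $\Gm^2$. Over this open set, the two strict transforms are disjoint sections. Their complement is a $\Gm$-torsor over $\mathbb G_{m,k}^2$, hence trivial.
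\end{proof}

In particular, $(\pp^3,D+H)$ has log coordinates whose only possible lost divisor is the exceptional divisor $E_R$ over $R$.

\subsection{Smooth degenerations}

We show that a smooth limit of cluster type pairs can fail to be a finite quotient of one.

\begin{example}\label{ex:threefold}
We blow up a conic of $D$ that moves into the boundary. On the general fiber, a Geiser involution turns this conic into a twisted cubic.

\smallskip
\textit{Step 1:} We construct the family.

Blow up $Q\subset\pp^3$, and then blow up three more times the copy of $Q$ on the strict transform of $D$. The exceptional divisors $D_1,\dots,D_4$ are log canonical places of $(\pp^3,D+H)$. The strict transform of $D$ is isomorphic to $D$, and we denote it by the same letter. Near $p$, complete the local equations $w$ and $F$ to coordinates $(z,w,F)$. Then, $D_j$ is the monomial valuation with weights $(0,1,j)$. The fiber of $D_3$ over $p$ is a smooth curve disjoint from $D$. Let $P$ be the blow-up of this curve. Its exceptional divisor $E$ has weights $(1,1,3)$. So $E$ has log discrepancy one and $\ord_Ef=0$.

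Let $Z_t\subset D$ be the pencil of conics residual to $L$, with $Z_0=Q$. Let $\cX$ be the blow-up of $P\times\dd$ along $\bigcup Z_t\times\{t\}$. This center is smooth over $\dd$, so $\cX\to\dd$ is smooth. It lies in exactly one component of the boundary. Hence, the log pull-back of the constant family is a Calabi--Yau degeneration of index one.

On $\cX_0$, the exceptional divisor over $Z_0$ is a log canonical place. So $E$ is the only divisor that is exceptional over $\pp^3$ and is not in $\cB_0$. Thus, $f$ is a unit on $\cX_0\setminus\cB_0$. By Lemma~\ref{lem:obstruction}, the central fiber is not a finite quotient of a cluster type pair.

\smallskip
\textit{Step 2:} We construct the involution.

Let $Y$ be the blow-up of the smooth threefold $\{F=sw^3\}\subset\pp^3\times\mathbb A^1_s$ along $\{p\}\times\mathbb A^1$. Its exceptional divisor is the valuation $E$. Projection from $p$ defines a proper morphism $Y\to\pp^2\times\mathbb A^1$ of degree two. It contracts only the lines through $p$ in the cubics $\{F=sw^3\}$.

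There are finitely many such lines. Indeed, all the cubics have the same tangent plane at $p$, and they cut it in the curves $q_2+q_3=sw^3$. Here, $q_2$ and $q_3$ are binary forms of degrees two and three in affine coordinates centered at $p$. We have $q_2\neq0$, since only one line of $D$ contains $p$. A line through $p$ is a common root of $q_2$ and $q_3-sw^3$. The form $w$ does not vanish on it, as $p\notin L$. So each root of $q_2$ occurs for at most one $s$.

Therefore, the covering involution $\tau$ of $Y$ is an automorphism away from finitely many curves. It preserves the fiber $Y_0={\rm Bl}_pD$. It also preserves the strict transform of $C\times\mathbb A^1$, which is the preimage of a line of $\pp^2$. So $\tau$ permutes the remaining prime divisors of $Y$. These are $E$ and the prime divisors of $U$.

\smallskip
\textit{Step 3:} We show that the general fiber is of cluster type.

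The only curve contracted by $Y_0\to\pp^2$ is the strict transform of $\ell$. It is a $(-2)$-curve, so $\tau$ induces an automorphism of $Y_0$. It meets $Z_t$ once, and hence also $\tau(Z_t)$. For small $t\neq0$, the curve $Z_t$ maps isomorphically onto a conic. The pull-back of this conic is orthogonal to $\ell$, so it equals $Z_t+\tau(Z_t)+\ell$. Thus, the image $R$ of $\tau(Z_t)$ in $D$ has class $2h-Q-\ell$. It is irreducible, with $h\cdot R=3$ and $R^2=1$, so it is a smooth twisted cubic.

The map $\tau$ is a local isomorphism at the generic point of $Z_t$. So it exchanges $E_R$ with the exceptional divisor $E_{Z_t}$ over $Z_t$. Compose the torus of Lemma~\ref{lem:twisted} with $\tau$. By Step 2, every prime divisor of the new torus is a divisor of $U$, or $E$, or $E_{Z_t}$. All of these are divisors on $\cX_t\setminus\cB_t$. Hence, $(\cX_t,\cB_t)$ is of cluster type.
\end{example}

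\begin{example}\label{ex:fourfold}
We give an isotrivial example in dimension four. Let $G_1$ and $G_2$ be general quadratic forms vanishing on a fixed twisted cubic of $D$, and set $g:=G_1/G_2$. The level sets of $g|_D$ form a pencil of twisted cubics.

Start from $(\pp^3,D+H)\times(\pp^1_u,\{0\}+\{\infty\})$ and blow up $D\times\{0\}$. This separates $D\times\pp^1$ from $\pp^3\times\{0\}$. In the product with $\dd$, blow up the following three centers, each taken inside the strict transform of the indicated divisor:
\[
\{G_1=0\}\subset\pp^3\times\{0\},\qquad
\{G_2=0\}\subset\pp^3\times\{\infty\},\qquad
\{u=t\}\subset D\times\pp^1.
\]
They are disjoint and smooth over $\dd$. We obtain a smooth Calabi--Yau degeneration, and scaling $u$ identifies its log fibers for $t\neq0$. For $t=0$, the third exceptional divisor lies in the boundary, and $f$ has order zero along the other two. So Lemma~\ref{lem:obstruction} applies to the central fiber.

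For $t\neq0$, use the coordinate $v:=tg/u$. The first two exceptional divisors become the divisors $\{G_i=0\}$ of $\pp^3\times\pp^1_v$. Thus, every prime divisor of $U\times\mathbb G_{m,v}$ appears on $\cX_t\setminus\cB_t$. The third exceptional divisor becomes $E_R$, where $R=\{g=v\}$ is a twisted cubic over $\cc(v)$. Lemma~\ref{lem:twisted} gives a torus over $\cc(v)$, with coordinates $y_1,y_2,y_3$. Multiply them by functions of $v$ so that they have order zero along $\pp^3\times\{v_0\}$ for all $v_0\in\cc^*$. By Lemma~\ref{lem:key}, the divisor $\{v=v_0\}$ of the torus with coordinates $(y_1,y_2,y_3,v)$ is then $\pp^3\times\{v_0\}$. So no divisor of this torus is lost, and $(\cX_t,\cB_t)$ is of cluster type.
\end{example}

\subsection{Fano degenerations}

We turn to reducible central fibers and to canonical singularities.

\begin{example}\label{ex:reducible}
Fix a twisted cubic $R\subset D$. Blow up $\pp^3\times\dd$ along $D\times\{0\}$. The strict transform $\mathcal D\simeq D\times\dd$ is disjoint from that of $\pp^3\times\{0\}$. Next, blow up $R\times\dd\subset\mathcal D$. We obtain an isotrivial semistable Calabi--Yau degeneration with $\cB=\mathcal D+\mathcal H$, where $\mathcal H$ is the pull-back of $H$. Its general fiber is of cluster type by Lemma~\ref{lem:twisted}. One component is $(\pp^3,D+H)$, to which Lemma~\ref{lem:obstruction} applies.

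The divisors $\mathcal H$ and $\cB|_{\mathcal D}\sim2h+(2h-R)$ are nef. So $-K_\cX\sim\cB$ is nef over $\dd$. It is ample on the general fiber and on the component $\pp^3$. Its ample model exists by the base point free theorem. This model is a Fano fibration with the same general fiber, and $(\pp^3,D+H)$ is still one of its components.
\end{example}

\begin{example}\label{ex:e8}
Consider the del Pezzo surfaces
\[
\cX_t=\{x^2+y^3+xyz+z^5w=tw^6\}\subset\pp(3,2,1,1),\qquad\cB_t=\{w=0\}.
\]
The boundary is a nodal curve in the smooth locus. For small $t\neq0$, the surface is smooth, so the pair is of cluster type by~\cite[Proposition 1.3]{GHK15}. The only singularity of $U_0$ is an $E_8$ point.

The monomials $x/yz$, $y^2/xz$, and $z^4/xy$ form a basis of the character lattice. They identify $U_0\cap\{xyz\neq0\}$ with the complement of four general lines in $\pp^2$. Hence, the smooth locus of $U_0$ has abelian fundamental group. The local fundamental group of an $E_8$ point is perfect. So every finite crepant cover of $(\cX_0,\cB_0)$ is a klt surface with an $E_8$ point in its interior. However, the interior of a klt cluster type surface has only singularities of type $A$, by~\cite[Proposition 5.1]{EFM24}; see also~\cite[Theorem 1.1]{MZ26}.
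\end{example}

\begin{example}\label{ex:isolated}
We construct a limit in which a cubic threefold is lost. Let $c$ be a general cubic form and $l$ a general linear form in $x_0,\dots,x_4$, and set $\mu:=x_0x_1x_2x_3$. Let $P$ be the $\pp^2$-bundle over $\pp^4$ with fiber coordinates $u,v,w$, where $x_i$ has degree $(1,0)$, both $u$ and $v$ have degree $(0,1)$, and $w$ has degree $(1,1)$. The forms of degree $(1,1)$ contract $\{u=v=0\}$ to a point and embed its complement. Define $\cY\subset P\times\dd$ by
\[
wc=u\mu,\qquad vx_4+ul=tw.
\]
The divisor $\{w=0\}$ is anticanonical. On each fiber, it is the simple normal crossing divisor $\{u\mu=0\}$ of the blow-up of $\pp^4$ along $\{x_4=l=0\}$. Over $\{x_0\cdots x_4\neq0\}$, we can solve for $u/w$ and $v/w$. So every $\cY_t\setminus\{w=0\}$ contains $\Gm^4$. The locus $\{u=v=0\}$ meets $\cY$ in the smooth cubic threefold $\Gamma=\{t=u=v=c=0\}$.

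We claim that $\cY_0\setminus\{w=0\}$ is smooth away from $\Gamma$. Set $w=1$. At a singular point, there is $(\alpha,\beta)\neq(0,0)$ with
\[
\beta x_4=0,\qquad\alpha\mu=\beta l,\qquad\alpha(dc-u\,d\mu)+\beta(v\,dx_4+u\,dl)=0.
\]
We use that $\{c\,l\,x_0\cdots x_4=0\}$ has simple normal crossings. If $\beta=0$, then $\mu=c=0$, and the last equation contradicts this. So $x_4=0$ and $ul=0$. If $u\neq0$, then $l=0$. The last equation forces $\alpha\neq0$, so $\mu=c=0$, and we reach the same contradiction. Hence $u=c=0$, and the last equation gives $v=0$. This proves the claim. Along $\Gamma$, the singularities are transversal ordinary double points $vx_4+ul=0$. By inversion of adjunction, $\cY$ is a Calabi--Yau degeneration of cluster type pairs, and $(\cY,\cY_0)$ is plt.

Let $\cY\to\cX$ be the small crepant contraction of $\Gamma$ given by the forms of degree $(1,1)$. Then $-K_\cX$ is ample, $(\cX,\cX_0)$ is plt, and $U_0$ has one singular point, which is canonical. The divisor $\Gamma$ is exceptional over $\cX_0$. If $(\cX_0,\cB_0)$ were of cluster type, then $\Gamma$ would not be a divisor of the torus. It would then be a hyperplane of, or exceptional over, the compactification $\pp^4$ of the torus. In both cases it would be ruled, by~\cite[Theorem VI.1.2]{Kol96}. A unirational ruled threefold is rational, so this contradicts the theorem of Clemens and Griffiths~\cite{CG72}.

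It remains to exclude finite covers. The smooth locus of $U_0$ contains $\pp^4\setminus\{c\,x_0\cdots x_4=0\}$. The fundamental group of this open set is abelian and is generated by the meridians $\gamma_c,\gamma_0,\dots,\gamma_4$. For each $0\leq i\leq4$, there is a divisor of $U_0$ over $\{x_i=c=0\}$, with meridian $\gamma_i+\gamma_c$. There is also one over $\{x_4=l=0\}$, with meridian $\gamma_4$. So the smooth locus of $U_0$ is simply connected, and $(\cX_0,\cB_0)$ has no non-trivial finite crepant cover.
\end{example}

\begin{example}\label{ex:cone}
The previous example has an isotrivial variant in dimension five. Let $V$ be obtained from $\{wc=u\mu\}\subset P$ by contracting $\Gamma$. By the computations above, $V$ is a klt Fano variety with $-K_V=\oo_V(2)$, and $\cX_0$ is its hyperplane section $\{vx_4+ul=0\}$. The pair $(V,\cX_0+\{w=0\})$ is log Calabi--Yau. Its interior contains $\Gm^5$, with $(vx_4+ul)/w$ as the fifth coordinate.

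In the projective cone over $V$, with new coordinate $w'$, consider the family $\{vx_4+ul=tw'\}$ with boundary $\{ww'=0\}$. It degenerates this pair to the projective cone over $\cX_0$. By~\cite[Lemma 3.1]{Kol13}, this cone is a klt Fano variety and the limit pair is log canonical. Its interior is $U_0\times\Gm$, and so is the interior of every finite crepant cover. If such a cover were of cluster type, then the projection to $\Gm$ would be a primitive monomial on the torus. Restricting to a general level set, we would find that $(\cX_0,\cB_0)$ is of cluster type, which is false.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For (1), take the product of Example~\ref{ex:threefold} with $(\pp^1,\{0\}+\{\infty\})^{n-3}$ and apply Lemma~\ref{lem:obstruction}. Case (2) is Example~\ref{ex:reducible}. Case (3) is given by Examples~\ref{ex:e8} and~\ref{ex:isolated}.
\end{proof}

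We close with two questions. In Examples~\ref{ex:threefold} and~\ref{ex:fourfold}, the boundary acquires a new component in the limit, and the interior acquires a new unit. This cannot happen in a log smooth family.

\begin{question}
Does the cluster type property specialize in log smooth families of log Calabi--Yau pairs, with no positivity assumption?
\end{question}

Example~\ref{ex:isolated} relies on a crepant divisor that is not ruled, so it has no direct analogue for threefolds.

\begin{question}
For threefolds, does Theorem~\ref{thm:normal}.(3) hold without the $\qq$-factoriality assumption?
\end{question}

\end{document}
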